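# Sharp oracle inequalities for rank penalization under arbitrary design

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klopp (2011) proved an oracle inequality for a rank-penalized estimator in trace regression, with leading constant larger than one and under a lower isometry condition on the design. We show that the same estimator satisfies an oracle inequality with leading constant one, and we determine its exact worst-case error under Klopp's hypotheses. We then remove all conditions on the design. For every fixed design, and for every unknown random design with heavy-tailed responses, we obtain leading constant one and a remainder of order $r(m_1+m_2)/n$, with no logarithmic factor. This gives the optimal rate for matrix completion under an arbitrary sampling distribution. It also removes the factor $\log(n/d)$ from the best known high-probability bound for distribution-free linear regression.

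## 1. Setting and previous results

We observe independent pairs $(X_i,Y_i)\in\mathbb R^{m_1\times m_2}\times\mathbb R$, $i\le n$, with $\mathbb E[Y_i\mid X_i]=f_0(X_i)$. Put
$$m=m_1+m_2,\qquad \langle A,B\rangle=\operatorname{tr}(A^TB),\qquad f_A=\langle A,\cdot\rangle .$$
Trace regression is the case $f_0=f_{A_0}$.

Let $\Pi$ be the average of the laws of the $X_i$. We write $\|\cdot\|$ for the $L_2(\Pi)$ norm and abbreviate $\|f_A\|$ to $\|A\|$. The Frobenius and operator norms are $\|\cdot\|_F$ and $\|\cdot\|_{\rm op}$.

Klopp's estimator $\hat A$ minimizes
$$\|B\|^2-\frac2n\sum_{i=1}^nY_i\langle X_i,B\rangle+\lambda\operatorname{rank}B. \tag{1}$$
For deterministic $X_i$ this is rank-penalized least squares. Let $M=\frac1n\sum_i(Y_iX_i-\mathbb E Y_iX_i)$. The main theorem of [8] assumes, for some $\mu>0$ and $\varrho\ge1$, that
$$\|B\|_F\le\mu\|B\|\ \text{ for all }B,\qquad \sqrt\lambda\ge2\varrho\mu\|M\|_{\rm op}. \tag{K}$$
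Its bound on the squared error is
$$\|\hat A-A_0\|^2\le\inf_A\Big\{\frac{2\varrho^2+1}{2\varrho^2-1}\|A-A_0\|^2+\frac{4\varrho^2}{2\varrho^2-1}\lambda\operatorname{rank}A\Big\}. \tag{2}$$
It also bounds the rank of $\hat A$ and the unsquared error.

An oracle inequality is *sharp* if the squared approximation error has coefficient one. The strongest related results known to me are the following, where $r$ denotes the rank.

* **Sharp inequalities.** Koltchinskii, Lounici and Tsybakov [9] proved one for nuclear-norm penalization, under the first condition in (K). For uniform matrix completion its remainder is of order $rm\log m/n$, while their minimax lower bound is of order $rm/n$. The inequalities for rank and $\ell_0$ penalties in [4, 8, 15] are not sharp.

* **Arbitrary fixed design.** Law, Ritov, Zhang and Zhu [10] obtained the rate $rm\log n/n$ for rank-constrained least squares. Their oracle inequality is not sharp.

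* **Matrix completion.** For an arbitrary sampling distribution, Mai and Alquier [13] obtained leading constant 3 and remainder $rm\log(m_1\wedge m_2)/n$. They assume sub-exponential noise and comparators with bounded factors, and they leave open whether the logarithm is needed. Liu and Weng [12] obtained $rm/n$ for exactly low-rank $A_0$. They need a lower bound on every sampling probability, balanced marginals, and $n\gtrsim(m_1\wedge m_2)\log^4m$.

* **Arbitrary random design.** For linear regression in $\mathbb R^d$ with $\mathbb E[Y^2\mid X]\le\eta^2$, Mourtada, Vaškevičius and Zhivotovskiy [14] obtained excess risk $C\eta^2(d\log(n/d)+t)/n$ with probability $1-e^{-t}$. Their estimator depends on $t$. This is still cited as the best known guarantee in November 2026 [18]. The rate $d/n$ is known in expectation, but [14] shows that the standard estimators attaining it fail with constant probability.

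## 2. New results

For $0<\kappa\le1/2$ and $a,b,x\ge0$, define
$$\Phi_b(x)=b+\frac{\kappa^2x+\kappa\sqrt{x^2+(1-\kappa^2)b^2}}{1-\kappa^2},\qquad 
\Psi(a,b)=a^2+\max_{0\le x\le a}\{\Phi_b(x)^2-x^2\}.$$

**Theorem 1 (optimal form of Klopp's inequality).** Assume $f_0=f_{A_0}$ and (K), and let $\kappa=1/(2\varrho)$.

(a) For every $A$,
$$\|\hat A-A_0\|^2\le\Psi\big(\|A-A_0\|,\sqrt{\lambda\operatorname{rank}A}\big).$$

(b) If $\varrho>1$, then
$$\|\hat A-A_0\|^2\le\inf_A\Big\{\|A-A_0\|^2+\frac{\varrho}{\varrho-1}\,\lambda\operatorname{rank}A\Big\}.$$

(c) The bound in (a) is exact. For $a\ge0$ and $b>0$, consider all instances, of any dimensions, satisfying (K), $\|A-A_0\|=a$ and $\lambda\operatorname{rank}A=b^2$. The supremum of $\|\hat A-A_0\|^2$ over these instances is $\Psi(a,b)$. In particular, for $\varrho=1$ no finite constant can replace $\varrho/(\varrho-1)$ in (b).

The next two theorems assume nothing about the design and do not require $f_0$ to be linear. Without (K), the infimum of (1) need not be attained. We therefore allow *$\varepsilon$-minimizers*, meaning matrices whose criterion is within $\varepsilon\geq0$ of the infimum.

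**Theorem 2 (any fixed design).** Let the $X_i$ be deterministic. Suppose that $\xi_i=Y_i-f_0(X_i)$ satisfies $\mathbb Ee^{s\xi_i}\le e^{\sigma^2s^2/2}$ for all real $s$, where $\sigma>0$. Let $\lambda\ge5376\,\sigma^2m/n$. For each $t>0$, with probability at least $1-e^{-t}$, every $\varepsilon$-minimizer of (1) satisfies
$$\|f_{\hat A}-f_0\|^2\le\inf_A\big\{\|f_A-f_0\|^2+2\lambda\operatorname{rank}A\big\}+\frac{384\,\sigma^2t}{n}+2\varepsilon .$$

The resulting order $\sigma^2rm/n$ is optimal. The matrices of rank at most $r\le m_1\wedge m_2$ contain a linear space of dimension at least $rm/2$. If the design is injective on that space and the noise is $N(0,\sigma^2)$, the minimax risk is at least $\sigma^2rm/(2n)$.

**Theorem 3 (any random design).** There is an absolute constant $C$ such that the following holds. Assume only that $\mathbb E[Y_i^2\mid X_i]\le\eta^2$ almost surely for all $i$. The estimator $\hat f$ of Section 6.2 depends only on the data and on $\eta$. For each $t\ge1$, with probability at least $1-e^{-t}$,
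$$\|\hat f-f_0\|^2\le\inf_{A\in\mathbb R^{m_1\times m_2}}\Big\{\|f_A-f_0\|^2+C\eta^2\,\frac{m\operatorname{rank}A+t}{n}\Big\}.$$

Here $\Pi$ is unknown and need not have any moments. The estimator is a linear function clipped to $[-2\eta,2\eta]$. Two special cases follow directly.

*Matrix completion.* Let entry $(j,k)$ be sampled with an arbitrary unknown probability $\Pi_{jk}$. Suppose the entries of $A_0$ are bounded by $a_0$, and the noise is conditionally centered with conditional variance at most $\sigma^2$. Then $\tilde A_{jk}=\hat f(e_je_k^T)$ satisfies, with probability at least $1-e^{-t}$,
$$\sum_{j,k}\Pi_{jk}(\tilde A-A_0)_{jk}^2\le\inf_A\Big\{\sum_{j,k}\Pi_{jk}(A-A_0)_{jk}^2+C(a_0^2+\sigma^2)\frac{m\operatorname{rank}A+t}{n}\Big\}.$$
There is no condition on $n$. For $a_0\asymp\sigma$, this matches the lower bound of [9] for uniform sampling. Thus the logarithm in [13] is not needed.

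*Linear regression.* Taking $m_1=d$ and $m_2=1$ gives excess risk $C\eta^2(d+t)/n$ under exactly the assumption of [14]. One estimator works for all $t$.

Theorem 1 covers singular value hard thresholding, to which (1) reduces for isotropic designs. For general designs I make no claim of computational efficiency. The numerical constants in Theorems 2 and 3 are not optimized.

**Methods.** There are two main ingredients.

The first is that every matrix on the line through $A$ and $\hat A$ has rank at most $\operatorname{rank}A+\operatorname{rank}\hat A$. A rank-penalized minimizer therefore competes with the whole line at an extra cost of only $\lambda\operatorname{rank}A$. This supplies the convexity that Audibert's star algorithm [1] obtains by a second optimization.

The second is a local entropy bound for clipped polynomial families that does not depend on the number of coordinates (Lemma 6). Its proof combines a Poisson sketch with Warren's theorem [17] and a random separation argument in the style of Dudley [6]. Sign-pattern and VC bounds were applied to low-rank matrices in [5, 16].

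The min–max use of truncated loss differences in Section 6 follows Audibert and Catoni [2]. Clipped linear predictors are also used in [14].

## 3. The deterministic inequality

**Proposition 4.** Suppose $f_0$ and all $f_B$ lie in $L_2(\Pi)$. Let $\lambda>0$, $0<\kappa\le1/2$ and $\gamma\ge0$, and assume
$$\langle M,B\rangle^2\le\kappa^2(\lambda\operatorname{rank}B+2\gamma)\|B\|^2\quad\text{for all }B. \tag{3}$$
Let $\hat A$ be an $\varepsilon$-minimizer of (1). For any $A$, put $a=\|f_A-f_0\|$ and $b=(\lambda\operatorname{rank}A+\gamma+\varepsilon)^{1/2}$. Then
$$\|f_{\hat A}-f_0\|^2\le\Psi(a,b).$$
If $\kappa<1/2$, then $\Psi(a,b)\le a^2+b^2/(1-2\kappa)$.

*Proof.* Write $r=\operatorname{rank}A$, $\hat r=\operatorname{rank}\hat A$ and $D=\|\hat A-A\|$. The first claim is trivial if $D=0$. Otherwise set
$$E=(\hat A-A)/D,\qquad B_s=A+sE,$$
$$x=\langle f_0-f_A,f_E\rangle_{L_2(\Pi)},\qquad w=\langle M,E\rangle,\qquad y=x+w,\qquad u=D-y .$$
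Then $|x|\le a$ and $\|f_{B_s}-f_0\|^2=a^2-x^2+(s-x)^2$. In particular,
$$\|f_{\hat A}-f_0\|^2=a^2-x^2+(u+w)^2. \tag{4}$$

Up to a constant, (1) equals $\|f_B-f_0\|^2-2\langle M,B\rangle+\lambda\operatorname{rank}B$. At $B_s$ this is $(s-y)^2+\lambda\operatorname{rank}B_s$ plus a constant. Compare $\hat A=B_D$ first with $B_y$, whose rank is at most $r+\hat r$, and then with $B_0$. This gives
$$u^2\le\lambda r+\varepsilon\le b^2,\qquad u^2+\lambda\hat r\le y^2+\lambda r+\varepsilon .$$
By (3) and the second inequality,
$$w^2\le\kappa^2(\lambda r+\lambda\hat r+2\gamma)\le\kappa^2\big(2b^2+(x+w)^2-u^2\big).$$
With $c=1-\kappa^2$, completing the square gives
$$(cw-\kappa^2x)^2\le\kappa^2\big(x^2+c(2b^2-u^2)\big).$$
Hence
$$|u+w|\le|u|+\frac{\kappa^2|x|+\kappa\sqrt{x^2+c(2b^2-u^2)}}{c}.$$
As a function of $|u|\in[0,b]$, the right side has derivative at least $1-\kappa/\sqrt c>0$. It is therefore at most its value at $|u|=b$, which is $\Phi_b(|x|)$. With (4), this proves the first claim.

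For $x\ge0$, the bound $\sqrt{x^2+cb^2}\le x+b$ gives $\Phi_b(x)\le(b+\kappa x)/(1-\kappa)$. By Cauchy–Schwarz,
$$(b+\kappa x)^2\le(1-2\kappa+\kappa^2)\Big(\frac{b^2}{1-2\kappa}+x^2\Big).$$
This proves the second claim. ∎

**Proof of Theorem 1.** Under (K), trace duality gives
$$|\langle M,B\rangle|\le\|M\|_{\rm op}\sqrt{\operatorname{rank}B}\,\|B\|_F\le\kappa\sqrt{\lambda\operatorname{rank}B}\,\|B\|.$$
Parts (a) and (b) follow from Proposition 4 with $\gamma=\varepsilon=0$.

For (c), fix $x\in[0,a]$ and let $z=\sqrt{a^2-x^2}$. The number $w_*=\Phi_b(x)-b$ is the positive root of $w^2=\kappa^2(b^2+(x+w)^2)$. Choose $0<w<w_*$ and $0<u<b$, and put $y=x+w$ and $D=y+u$.

Since $w^2<\kappa^2(b^2+y^2)$, there are positive integers $r,k,l$ such that, with $\lambda=b^2/r$,
$$\lambda k\le y^2,\qquad w^2\le\kappa^2\lambda(r+k),\qquad\lambda l>a^2 .$$
Using diagonal blocks of sizes $r,k,l$, define
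$$E=\frac{\operatorname{diag}(-I_r,I_k,0)}{\sqrt{r+k}},\qquad 
F=\frac{\operatorname{diag}(0,0,I_l)}{\sqrt l},\qquad 
A=\frac{D\operatorname{diag}(I_r,0,0)}{\sqrt{r+k}},$$
and let $A_0=A+xE+zF$. The rank of $B_s=A+sE$ is $r$ at $s=0$, is $k$ at $s=D$, and is $r+k$ otherwise.

Extend $E,F$ to a Frobenius orthonormal basis $E,F,E_3,\dots,E_n$. For $N\ge1$, take the deterministic design
$$X_1=\sqrt nE,\qquad X_2=\sqrt nF,\qquad X_i=\sqrt{nN}E_i\quad(i\ge3).$$
Its norm $\|\cdot\|_N$ dominates $\|\cdot\|_F$ and agrees with it on $\operatorname{span}(E,F)$. Let $\xi_1=\pm\sqrt n\,w$ with equal probabilities, and let the other noise variables vanish. Then (K) holds with $\mu=1$, and $\|A-A_0\|_N=a$.

On the outcome $M=wE$, criterion (1) equals, up to a constant,
$$\|B-B_y-zF\|_N^2+\lambda\operatorname{rank}B .$$
On the plane $\{B_s+vF:s,v\in\mathbb R\}$ this is
$$(s-y)^2+(v-z)^2+\lambda\operatorname{rank}B_s+\lambda l\,\mathbf 1_{v\ne0}.$$
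Since $\lambda l>z^2$, a minimizer on the plane has $v=0$. Moreover $u^2+\lambda k<\min\{y^2+b^2,\ b^2+\lambda k\}$. So $B_D$ is the unique minimizer on the plane.

Let $\hat A_N$ be any global minimizer. Its criterion is at most that of $B_D$, which does not depend on $N$. Thus $(\hat A_N)$ is bounded, and its distance to the plane tends to zero as $N\to\infty$. By lower semicontinuity of the rank, every limit point minimizes the criterion on the plane. Hence $\hat A_N\to B_D$, and
$$\liminf_N\|\hat A_N-A_0\|_N^2\ge\|B_D-A_0\|_F^2=a^2-x^2+(u+w)^2 .$$
Let $u\uparrow b$ and $w\uparrow w_*$, and maximize over $x$. The supremum is therefore $\Psi(a,b)$.

Finally, $\kappa=1/2$ gives $\Phi_b(x)\ge b+x$. Then $\Psi(a,b)-a^2\ge b^2+2ab$, which is unbounded in $a$. ∎

## 4. Entropy bounds without the ambient dimension

We use two known facts.

* **Warren's theorem [17].** If $q\ge p$, then $q$ real polynomials of degree at most two on $\mathbb R^p$ realize at most $(8eq/p)^p$ sign vectors in $\{-1,1\}^q$.
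* If $g$ is a standard Gaussian vector and $\mathbf u,\mathbf v$ are nonzero vectors at angle $\varphi\in[0,\pi]$, then $g\cdot\mathbf u$ and $g\cdot\mathbf v$ have opposite signs with probability $\varphi/\pi$.

**Lemma 5.** Let $S$ be a random polynomial of degree at most two on $\mathbb R^p$. Suppose that $S(\theta_1),\dots,S(\theta_N)$ are almost surely nonzero, and that $\mathbb P\{S(\theta_i)S(\theta_j)<0\}\ge\beta$ for all $i\ne j$, where $0<\beta\le1$. Then $N\le(66/\beta)^{2p}$.

*Proof.* Take $q=\max\{p,\lceil2\beta^{-1}\log N\rceil\}$ independent copies of $S$. The probability that two of the points have the same sign vector is at most $\binom N2e^{-\beta q}<1$. Warren's theorem therefore gives $N\le(8eq/p)^p$. For $x=N^{1/p}\ge1$, this yields
$$x\le8e(1+2\beta^{-1}\log x)\le24e\sqrt x/\beta .$$
Since $24e<66$, the claim follows. ∎

Let $T_\ell$ denote the projection of $\mathbb R$ onto $[-\ell,\ell]$, and let $T=T_1$.

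**Lemma 6 (local entropy after clipping).** Let $u_1,\dots,u_n$ be polynomials of degree at most two on $\mathbb R^p$, and let $H(\theta)=(T(u_i(\theta)))_{i\le n}$. Given weights $w_i\ge0$, write $|h|_w^2=\sum_iw_ih_i^2$. For $\rho>0$ and $0<\delta\le1$, every $\delta\rho$-separated subset of
$$\{H(\theta):|H(\theta)|_w\le\rho\}$$
has at most $(200/\delta)^{4p}$ elements.

*Proof.* Rescale the weights so that $\rho=1$. We may assume $W=\sum_iw_i>0$. Take the following independent random variables:

* a Poisson variable $\nu$ with mean $W$;
* indices $I_1,I_2,\dots$ with $\mathbb P(I_j=i)=w_i/W$;
* standard Gaussians $g_0,g_1,\dots$.

Define
$$S(\theta)=g_0+\sum_{j=1}^\nu g_j\,u_{I_j}(\theta).$$
At each fixed point, $S$ is almost surely nonzero.

Fix parameters $\theta,\theta'$ representing two distinct elements of the separated set. Abbreviate $u_i=u_i(\theta)$ and $v_i=u_i(\theta')$. Let $\varphi$ be the angle between
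$$\mathbf u=(1,u_{I_1},\dots,u_{I_\nu})\quad\text{and}\quad\mathbf v=(1,v_{I_1},\dots,v_{I_\nu}).$$
Then
$$\mathbb P\{S(\theta)S(\theta')<0\}=\mathbb E\varphi/\pi\ge\mathbb E\varphi^2/\pi^2. \tag{5}$$

We bound $\varphi$ from below in two ways. Lagrange's identity, keeping only the minors that involve the first coordinate, gives
$$\varphi^2\ge\sin^2\varphi\ge\sum_{j\le\nu}\frac{(u_{I_j}-v_{I_j})^2}{|\mathbf u|^2|\mathbf v|^2}.$$
Since an arc is at least as long as its chord,
$$\varphi^2\ge\Big|\frac{\mathbf u}{|\mathbf u|}-\frac{\mathbf v}{|\mathbf v|}\Big|^2\ge\sum_{j\le\nu:\ u_{I_j}v_{I_j}<0}\Big(\frac{u_{I_j}^2}{|\mathbf u|^2}+\frac{v_{I_j}^2}{|\mathbf v|^2}\Big).$$
Put
$$q_i=\frac1{(1+u_i^2)(1+v_i^2)},\qquad 
d_i=\begin{cases}(u_i-v_i)^2q_i,&u_iv_i\ge0,\\[3pt] \dfrac{u_i^2}{1+u_i^2}+\dfrac{v_i^2}{1+v_i^2},&u_iv_i<0.\end{cases}$$
We have $|\mathbf u|^2\le\prod_{j\le\nu}(1+u_{I_j}^2)$, and likewise for $\mathbf v$. Adding the two lower bounds therefore gives
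$$2\varphi^2\ge\sum_{j\le\nu}d_{I_j}\prod_{l\le\nu,\ l\ne j}q_{I_l}.$$
Take expectations, using $\mathbb E[\nu z^{\nu-1}]=We^{-W(1-z)}$:
$$2\,\mathbb E\varphi^2\ge\Big(\sum_iw_id_i\Big)\exp\Big(-\sum_iw_i(1-q_i)\Big). \tag{6}$$

Since $1-q_i\le T(u_i)^2+T(v_i)^2$, the exponential factor is at least $e^{-2}$. We claim also that
$$d_i\ge\tfrac14\big(T(u_i)-T(v_i)\big)^2 .$$
If $u_iv_i<0$, this follows from $u^2/(1+u^2)\ge T(u)^2/2$. If $u_iv_i\ge0$, then $d_i=\sin^2(\arctan u_i-\arctan v_i)$. The two angles differ by at most $\pi/2$, and clipping does not increase their distance. Thus
$$d_i\ge\frac{(T(u_i)-T(v_i))^2}{(1+T(u_i)^2)(1+T(v_i)^2)},$$
which proves the claim.

By (5) and (6), the separation probability is at least $\delta^2/(8e^2\pi^2)\ge\delta^2/600$. Lemma 5 bounds the cardinality by $(39600/\delta^2)^{2p}\le(200/\delta)^{4p}$. ∎

## 5. Proof of Theorem 2

For each integer $k\ge1$, let $\mathcal S_k=\{B:\operatorname{rank}B\le k,\ \|B\|=1\}$. Write its elements as $B=UV^T$, where $(U,V)$ has $km$ entries.

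For independent standard Gaussians $g_i$, the polynomial $\sum_ig_i\langle X_i,UV^T\rangle$ has degree at most two in $(U,V)$. It has opposite signs at $B,B'\in\mathcal S_k$ with probability at least $\|B-B'\|/\pi$. By Lemma 5, a maximal $1/2$-separated subset $\mathcal N_k$ of $\mathcal S_k$ satisfies
$$|\mathcal N_k|\le(132\pi)^{2km}\le e^{13km}.$$

For $B\in\mathcal S_k$, the variable $\langle M,B\rangle=\frac1n\sum_i\xi_if_B(X_i)$ is sub-Gaussian with variance proxy $\sigma^2/n$. Let $a_k=\sigma\sqrt{2(14km+t)/n}$. Outside an event of probability at most $\sum_{k\geq1}e^{-km-t}\le e^{-t}$,
$$\langle M,B\rangle\le a_k\quad\text{for all }k\text{ and all }B\in\mathcal N_k .$$

Suppose these inequalities hold. Let $\omega\ge0$ be the smallest number such that $\langle M,B\rangle\le\omega a_k\|B\|$ for all $k\ge1$ and all $B$ of rank at most $k$. It is finite by Cauchy–Schwarz.

Each $B\in\mathcal S_k$ is within $1/2$ of some $B'\in\mathcal N_k$, and $\operatorname{rank}(B-B')\le2k$. Since $a_{2k}\le\sqrt2a_k$,
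$$\langle M,B\rangle\le a_k+\tfrac12\omega a_{2k}\le(1+\omega/\sqrt2)a_k .$$
Thus $\omega\le1+\omega/\sqrt2$, so $\omega^2\le(2+\sqrt2)^2<12$. Applying this to $\pm B$ gives
$$\langle M,B\rangle^2\le\frac{24\sigma^2(14m\operatorname{rank}B+t)}n\|B\|^2\quad\text{for all }B .$$
This implies (3) with $\kappa=1/4$ and $\gamma=192\sigma^2t/n$. Proposition 4 completes the proof. ∎

## 6. Proof of Theorem 3

Write $Z_i=(X_i,Y_i)$, $P_nF=\frac1n\sum_iF(Z_i)$ and $PF=\mathbb EP_nF$.

### 6.1 A deviation bound

The next lemma follows from Lemma 6 by the standard localization argument [3]. We use symmetrization, the contraction principle and Dudley's entropy integral [11].

We also use Talagrand's inequality for independent variables [7], in the following form. For a countable class with $|F|\le U$ and $PF^2\le v^2$, the supremum $\zeta=\sup_F|(P_n-P)F|$ satisfies, with probability at least $1-e^{-x}$,
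$$\zeta\le2\mathbb E\zeta+C\big(v\sqrt{x/n}+Ux/n\big).$$

**Lemma 7.** For each $z$, let $u_\theta(z)$ be a polynomial of degree at most two in $\theta\in\mathbb R^p$, where $p\ge1$. Let $0\le\ell(z)\le L$, and let $\phi(z,\cdot)$ be $L$-Lipschitz with $\phi(z,0)=0$. All functions are measurable in $z$. Put
$$H_\theta(z)=T_{\ell(z)}(u_\theta(z)),\qquad F_\theta(z)=\phi(z,H_\theta(z)).$$
For all $\delta,t>0$, with probability at least $1-e^{-t}$,
$$|(P_n-P)F_\theta|\le\delta\,PH_\theta^2+C_{L,\delta}\frac{p+t}n\quad\text{for all }\theta .$$

*Proof.* Constants in this proof may depend on $L$. By continuity in $\theta$, all suprema can be taken over countable sets.

For $\rho>0$, let $\Theta_\rho=\{\theta:PH_\theta^2\le\rho^2\}$, and suppose it is nonempty. With independent random signs $\epsilon_i$, set
$$\hat\rho^2=\sup_{\Theta_\rho}P_nH_\theta^2,\qquad 
\mathcal W=\mathbb E\sup_{\Theta_\rho}\Big|\frac1n\sum_i\epsilon_iH_\theta(Z_i)\Big| .$$
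Condition on the sample. Apply Lemma 6 with radius $\hat\rho$, weights $\ell(Z_i)^2/n$ and polynomials $u_\theta(Z_i)/\ell(Z_i)$, omitting indices with $\ell(Z_i)=0$. Dudley's integral then gives
$$\mathcal W\le\frac{C\,\mathbb E\hat\rho}{\sqrt n}\int_0^1\sqrt{p\log(200/s)}\,ds\le C\sqrt{p/n}\;\mathbb E\hat\rho .$$
Symmetrization and contraction give $\mathbb E\hat\rho^2\le\rho^2+8L\mathcal W$. Hence $\mathcal W\le C(\rho\sqrt{p/n}+p/n)$.

They also give $\mathbb E\sup_{\Theta_\rho}|(P_n-P)F_\theta|\le4L\mathcal W$. On $\Theta_\rho$ we have $|F_\theta|\le L^2$ and $PF_\theta^2\le L^2\rho^2$. By Talagrand's inequality, with probability at least $1-e^{-x}$,
$$\sup_{\Theta_\rho}|(P_n-P)F_\theta|\le C\Big(\rho\sqrt{\frac{p+x}n}+\frac{p+x}n\Big).$$

Apply this with $\rho^2=j/n$ and $x=t+2\log(j+1)$ for every integer $j\ge1$. The failure probabilities sum to less than $e^{-t}$. The $j$-th bound is at most $(\delta j+C_{L,\delta}(p+t))/n$. For a given $\theta$, take $j=\lfloor nPH_\theta^2\rfloor+1$. ∎

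### 6.2 The estimator

Divide the responses by $2\eta$, and multiply the final estimator by $2\eta$. We may then assume that $\mathbb E[Y_i^2\mid X_i]\le1/4$, so $|f_0|\le1/2$ holds $\Pi$-almost everywhere. Define
$$s(v)=\min\{(|v|-1)_+,1\},\qquad g_A=T\circ f_A,\qquad s_A=s\circ f_A .$$
The function $s_A$ measures how much $f_A$ is clipped. It will be penalized together with the rank.

Let $\tau=216$, and let $K\ge1$ be an absolute constant fixed in Section 6.4. Set
$$\begin{aligned}\Gamma_n(A,B)={}&P_n\Big[g_A^2-g_B^2-2T_\tau\big(Y(g_A-g_B)\big)+\tfrac12s_A-\tfrac54s_B\Big]\\&+\frac{Km}n\Big(\tfrac12\operatorname{rank}A-\tfrac54\operatorname{rank}B\Big).\end{aligned}$$
Let $\mathcal Q$ be the set of rational matrices. In this section, $\hat A$ denotes the first element, in a fixed enumeration of $\mathcal Q$, such that
$$\sup_{B\in\mathcal Q}\Gamma_n(\hat A,B)\le\inf_{A\in\mathcal Q}\sup_{B\in\mathcal Q}\Gamma_n(A,B)+\frac1n. \tag{7}$$
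This choice is measurable. The estimator is $\hat f=g_{\hat A}$.

### 6.3 Approximate convexity

Let $|c|\le1/2$, $v,v'\in\mathbb R$ and $\bar v=(v+v')/2$. Then
$$(Tv-c)^2+s(v)\le(v-c)^2, \tag{8}$$
$$s(\bar v)\le s(v)+s(v'), \tag{9}$$
$$(T\bar v-c)^2\le\tfrac12(Tv-c)^2+\tfrac12(Tv'-c)^2-\tfrac14(Tv-Tv')^2+6\big(s(v)+s(v')\big). \tag{10}$$

For (8), by symmetry it suffices to consider $v>1$, where $(v-c)^2-(1-c)^2=(v-1)(v+1-2c)\ge v-1$. Inequality (9) follows from the convexity of $(|v|-1)_+$ and the subadditivity of $\min(\cdot,1)$ on $[0,\infty)$. For (10), observe that
$$\Big|T\bar v-\frac{Tv+Tv'}2\Big|\le\min\Big\{2,\frac{(|v|-1)_++(|v'|-1)_+}2\Big\}\le2\big(s(v)+s(v')\big).$$
Now use the parallelogram identity and the fact that $z\mapsto(z-c)^2$ is 3-Lipschitz on $[-1,1]$.

Fix $t\ge1$ and define
$$R(A)=\|g_A-f_0\|^2,\qquad\Lambda(A)=Ps_A+K\frac{m\operatorname{rank}A+t}n,\qquad J=R+\Lambda .$$
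Approximating the factors of $A=UV^T$ by rational matrices and using bounded convergence shows that $\inf_{\mathcal Q}J=\inf J$. By (8),
$$\inf J\le\inf_A\Big\{\|f_A-f_0\|^2+K\frac{m\operatorname{rank}A+t}n\Big\}. \tag{11}$$
It therefore suffices to prove that $R(\hat A)\le\inf J+4/n$ with probability at least $1-e^{-t}$.

Choose a deterministic $A_*\in\mathcal Q$ with $J(A_*)\le\inf J+1/n$. Write $g_*=g_{A_*}$ and $\Lambda_*=\Lambda(A_*)$, and put
$$G(B)=J(B)-J(A_*)+\frac1n\ge0,\qquad \mathcal V(B)=G(B)+\Lambda(B)+\Lambda_* .$$
By (9) and the subadditivity of rank, $\Lambda((A_*+B)/2)\le\Lambda_*+\Lambda(B)$. Together with (10), this gives
$$J(A_*)-\frac1n\le J\Big(\frac{A_*+B}2\Big)\le\frac{J(A_*)+J(B)}2-\frac14\|g_B-g_*\|^2+\frac{13}2\big(\Lambda_*+\Lambda(B)\big).$$
Rearranging, and using $\Lambda\ge1/n$, we obtain
$$\|g_B-g_*\|^2\le27\,\mathcal V(B). \tag{12}$$

Let $h_B=T_3(f_B-g_*)$. Then $|h_B|\le|g_B-g_*|+3s_B$. Since $s_B^2\le s_B$, it follows that
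$$Ph_B^2\le2\|g_B-g_*\|^2+18Ps_B\le72\,\mathcal V(B). \tag{13}$$

### 6.4 Uniform control of the criterion

Consider the three families
$$F^1_B=g_B^2-g_*^2,\qquad F_B^2=s_B,\qquad F_B^3=T_\tau\big(Y(g_B-g_*)\big).$$
For matrices of rank at most $k$, write $B=UV^T$. Then $f_B(X)-g_*(X)$ is a polynomial of degree at most two in $p=km+1$ variables; one dummy variable covers the case $k=0$. We check that Lemma 7 applies to each family, with $L=\tau$.

Since $|g_*|\le1$, we have
$$F^1_B=T(g_*+h_B)^2-g_*^2,\qquad F^2_B=s(g_*+h_B).$$
Both are 2-Lipschitz functions of $H_B=h_B$ that vanish at zero.

For the third family, take $\ell=\min\{\tau,3|Y|\}$ and $H_B=T_\ell(|Y|(f_B-g_*))$. Then $F_B^3$ equals $\operatorname{sign}(Y)$ times the projection of $H_B$ onto the interval
$$[-\tau,\tau]\cap\big[-|Y|(1+g_*),\ |Y|(1-g_*)\big].$$
This interval contains zero and lies in $[-\ell,\ell]$. Moreover $PH_B^2\le P(Y^2h_B^2)\le Ph_B^2/4$.

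Apply Lemma 7 to each family and each $k\ge0$, with $\delta=1/(72\cdot256)$ and confidence parameter $t+k+2$. The total failure probability is at most $3\sum_{k\ge0}e^{-t-k-2}<e^{-t}$.

We have $km+1+t+k+2\le4(km+t)$. Fix $K=\max\{1,1024\,C_{\tau,\delta}\}$, which is an absolute constant. By (13), with probability at least $1-e^{-t}$,
$$|(P_n-P)F_B^j|\le\mathcal V(B)/128\quad\text{for all }B\text{ and }j=1,2,3. \tag{14}$$
We work on this event from now on.

To bound the truncation bias, use $|T_\tau z-z|\le z^2/\tau$ and (12):
$$2\big|P[F_B^3-Y(g_B-g_*)]\big|\le\frac{\|g_B-g_*\|^2}{2\tau}\le\frac{\mathcal V(B)}{16}. \tag{15}$$

Set
$$\tilde\Gamma_n=\Gamma_n-\frac{3Kt}{4n},\qquad\Gamma(A,B)=R(A)-R(B)+\tfrac12\Lambda(A)-\tfrac54\Lambda(B).$$
Note that $P[g_A^2-g_B^2-2Y(g_A-g_B)]=R(A)-R(B)$. Up to the bias in (15), the difference $\tilde\Gamma_n-\Gamma$ is therefore
$$(P_n-P)\big[F_B^1-2F_B^3+\tfrac12F_B^2-\tfrac54F^2_{A_*}\big]\quad\text{at }(B,A_*),$$
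$$(P_n-P)\big[-F_B^1+2F_B^3+\tfrac12F_{A_*}^2-\tfrac54F^2_B\big]\quad\text{at }(A_*,B).$$
Since $\mathcal V(A_*)=1/n+2\Lambda_*\le3\mathcal V(B)$, inequality (14) bounds each expression in absolute value by $8\mathcal V(B)/128$. Consequently,
$$|\tilde\Gamma_n-\Gamma|\le\mathcal V(B)/8\quad\text{at both }(B,A_*)\text{ and }(A_*,B). \tag{16}$$

### 6.5 Conclusion

By the definitions,
$$\Gamma(A_*,B)=-G(B)+\tfrac1n-\tfrac12\Lambda_*-\tfrac14\Lambda(B),$$
$$\Gamma(B,A_*)=G(B)-\tfrac1n-\tfrac12\Lambda(B)-\tfrac14\Lambda_* .$$
Using (16), we obtain
$$\sup_B\tilde\Gamma_n(A_*,B)\le\tfrac1n-\tfrac38\Lambda_*,$$
$$\tilde\Gamma_n(\hat A,A_*)\ge\tfrac78G(\hat A)-\tfrac1n-\tfrac58\Lambda(\hat A)-\tfrac38\Lambda_* .$$
Inequality (7) also holds for $\tilde\Gamma_n$, which differs from $\Gamma_n$ by a constant. The terms in $\Lambda_*$ cancel, leaving
$$\tfrac78G(\hat A)\le\tfrac58\Lambda(\hat A)+\tfrac3n .$$
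Hence $G(\hat A)\le\Lambda(\hat A)+4/n$, and
$$R(\hat A)=G(\hat A)-\Lambda(\hat A)+J(A_*)-\frac1n\le\inf J+\frac4n .$$
Combining this with (11) and undoing the scaling proves Theorem 3, with $C=4(K+4)$. ∎
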